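\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\sU}{\mathscr U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Heat kernel estimates for time-dependent and many-body potentials]
{Two-sided heat kernel estimates for Schr\"odinger operators with time-dependent and many-body potentials}
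\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p(t,x,y)$ be the heat kernel of $-\frac12\Delta+V$ on $\R^n$, and let $q(t,x,y)$ be the Gaussian kernel. We bound $\log(p/q)$ from both sides, globally in time and space, by an explicit least action for the center and the width of a Gaussian wave packet. The potential may depend on time and change sign. It is a superposition of few-body terms satisfying a scale-invariant H\"older condition in $L^1$, such as polynomials, doubling radial functions and Coulomb potentials. When the terms are nonnegative, the result says that Feynman's variational bound is sharp up to a constant factor. There is no loss in the Gaussian factor, and the constant does not depend on the number of particles. As applications we obtain dimension-free closed formulas for radial potentials, estimates containing the exact classical action for convex polynomial potentials, and a dimension-free estimate of Fefferman--Phong type for the ground state energy.
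\end{abstract}

\maketitle

\section{Introduction and main result}

By Aronson's theorem \cite{A}, the fundamental solution of a uniformly parabolic equation in divergence form lies between two Gaussian kernels. A large or slowly decaying potential destroys such bounds, and one would like to know what replaces them. The following problem was raised by Zhang \cite{Z1,Z2}, and it is the starting point of Chen and Wang \cite{CW1}.

\smallskip
\emph{Find upper and lower bounds for the heat kernel of a Schr\"odinger operator which hold at all times and positions, and in which the potential appears explicitly.}
\smallskip

For confining potentials, large time bounds in the intrinsically ultracontractive case go back to Davies and Simon \cite{DS}, and on-diagonal bounds to Sikora \cite{Sik}. Chen and Wang \cite{CW1} found matching bounds for all $t,x,y$ when $V$ is comparable to an unbounded, nondecreasing and doubling function of $|x|$. Baraniewicz and Kaleta \cite{BK} obtained such bounds by another method, together with more general one-sided estimates. Potentials of size $\pm|x|^{-\alpha}$ at infinity are treated in \cite{CW2}, and strongly singular potentials in \cite{CKS}. For non-radial potentials in reverse H\"older classes we refer to the Green function estimates of Shen \cite{Sh}, and to the heat kernel bounds of Kurata \cite{Ku} and of Raich and Tinker \cite{RT}.

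The matching bounds in \cite{CW1,BK,CW2} need a radial, time-independent profile, and their constants depend on the dimension. Moreover, the Gaussian factors on their two sides have different variances. This leaves an error of order $|x-y|^2/t$ in the exponent, which can exceed the whole contribution of the potential. In \cite{BK} the error can be made a small multiple of $|x-y|^2/t$, but the rate in the potential term then tends to zero. Bounds with the true Gaussian factor on both sides have been studied mainly in the perturbative regime, where the two kernels are comparable; see \cite{Z3,BDS,JS}.

In this paper we remove all these restrictions for a large class of potentials. A single variational formula describes the heat kernel, with the true Gaussian factor and with constants that do not grow with the number of particles.

\ \

Fix a factorization $n=Nd$ and identify $\R^n$ with the space $\R^{N\times d}$ of $N\times d$ matrices. The rows are the positions of $N$ particles in $\R^d$. The case $N=1$ is the usual one-body setting, and the results are already new there. We write $|\cdot|$ and $\<\cdot,\cdot\>$ for the Hilbert--Schmidt norm and inner product, and $\xi$ for a matrix of independent standard Gaussian variables, of the size required by the context. The notation $f\simeq g$ means $C^{-1}g\le f\le Cg$.

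For a real potential $V(s,x)$, the heat kernel of $-\frac12\Delta+V$ from $(0,x)$ to $(t,y)$ is given by the Feynman--Kac formula
\begin{equation}\label{e:FK}
p(t,x,y)=q(t,x,y)\,\Ee^t_{x,y}\exp\Big(-\int_0^tV(s,X_s)\,ds\Big),\qquad
q(t,x,y)=(2\pi t)^{-n/2}e^{-|x-y|^2/(2t)}.
\end{equation}
Here $X$ is the Brownian bridge from $x$ to $y$ in time $t$, and the value $p=\infty$ is allowed.

We first describe the admissible interactions. Let $K\ge1$ and $0<\delta\le1$. A locally integrable Borel function $U:\R^{k\times d}\to\R$ belongs to $\sU(K,\delta)$ if, for every $a\in\R^{k\times d}$ and every invertible $k\times k$ matrix $A$, the function $u(z)=U(a+Az)$ satisfies
\begin{equation}\label{e:B}
\int_{|z|<1}|u(z+h)-u(z)|\,dz\le K|h|^\delta\int_{|z|<1}|u(z)|\,dz,\qquad |h|\le1.
\end{equation}
For $k=1$ this is a scale-invariant H\"older condition in $L^1$ on the balls of $\R^d$. The class is closed under multiplication by real constants. By Lemma \ref{l:ex} below, the following functions belong to it for suitable $K$ and $\delta$:
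\begin{itemize}
\item all real polynomials $\Pi$, with constants depending only on the degree and on $kd$;
\item $g(|\Pi|)$, where $\Pi$ is a vector-valued polynomial and $g$ is nondecreasing and doubling;
\item $|z|^{-\beta}$ and $(1+|z|)^{-\beta}$ on $\R^d$, for $0<\beta<d$.
\end{itemize}

\noindent{\bf Assumption (H)}: {\it There are $k,K,\delta$ and a $\sigma$-finite measure $\nu$ such that
\[
V(s,x)=\int U_\alpha(s,L_\alpha x)\,\nu(d\alpha).
\]
Here $L_\alpha$ is a $k_\alpha\times N$ matrix of rank $k_\alpha\le k$, each $U_\alpha(s,\cdot)$ belongs to $\sU(K,\delta)$, and the integrand is jointly measurable.}

\smallskip
For instance, $\sum_iU_i(s,x_i)+\sum_{i<j}U_{ij}(s,x_i-x_j)$ has this form with $k=1$. No regularity in time is required. We put
\[
W(s,x)=\int|U_\alpha(s,L_\alpha x)|\,\nu(d\alpha).
\]

Next we define the action. Let $\sigma(s)^2=s(t-s)/t$ be the variance of the bridge. A \emph{wave packet} from $x$ to $y$ is a pair of Lipschitz maps $(\gamma,\Theta)$ on $[0,t]$, where $\gamma(s)\in\R^{N\times d}$, $\Theta(s)$ is a symmetric positive definite $N\times N$ matrix, and
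\[
\gamma(0)=x,\qquad \gamma(t)=y,\qquad \Theta(0)=\Theta(t)=I.
\]
Its center is $\gamma$, its width is $\sigma\Theta$, and its kinetic cost is
\[
\cK(\gamma,\Theta)=\int_0^t\Big(\frac12\Big|\dot\gamma-\frac{y-x}t\Big|^2+\frac d2\,\sigma^2|\dot\Theta|^2+\frac d{8\sigma^2}\,|\Theta-\Theta^{-1}|^2\Big)ds.
\]
For a function $f(s,x)$ let $\bar f(s,a,R)=\Ee f(s,a+R\xi)$ be its Gaussian average. For $\kappa>0$ set
\begin{equation}\label{e:A}
\cA_\kappa(f)=\cA_\kappa(f;t,x,y)=\inf\Big\{\kappa\,\cK(\gamma,\Theta)+\int_0^t\bar f\big(s,\gamma(s),\sigma(s)\Theta(s)\big)\,ds\Big\}.
\end{equation}
The infimum runs over the wave packets for which the last integral is finite when $f$ is replaced by $|f|$.

\begin{theorem}\label{thm}
Suppose that {\bf Assumption (H)} holds. Let $t>0$ and $x,y\in\R^n$ be such that $\Ee^t_{x,y}\int_0^tW(s,X_s)\,ds<\infty$.
\begin{itemize}
\item[(i)] For every $\eps\in(0,1)$ there is $c>0$, depending only on $\eps,kd,K,\delta$, such that
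\begin{equation}\label{e:main}
q(t,x,y)\,e^{-\cA_1(V)}\le p(t,x,y)\le q(t,x,y)\,e^{-\cA_c(V-\eps W)}.
\end{equation}
\item[(ii)] If all $U_\alpha$ are nonnegative, there is $c>0$, depending only on $kd,K,\delta$, such that
\begin{equation}\label{e:pos}
c\,\cA_1(V)\le\log\frac{q(t,x,y)}{p(t,x,y)}\le\cA_1(V).
\end{equation}
\end{itemize}
\end{theorem}

Some remarks on the statement and on the method are in order.

\begin{itemize}
\item[(i)] The constants do not depend on $t,x,y$, on $N$, or on the number and the strength of the interactions. There is no additive error, so \eqref{e:pos} also gives the order of $1-p/q$ when $p/q$ is close to $1$. By monotonicity, \eqref{e:pos} extends to every potential comparable to one covered by (ii). The two exponents in \eqref{e:main} differ only in the weight of $\cK$ and in a relative change $\eps$ of each term of $V$.

\item[(ii)] For $N=1$, \eqref{e:A} is a classical least action problem with $d+1$ degrees of freedom. For example, if $V(x)=x_1^2x_2^2$ on $\R^2$, then $\bar V(a,r)=(a_1^2+r^2)(a_2^2+r^2)$. The width $r$ accounts for the zero-point energy along the axes, where $V$ vanishes.

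\item[(iii)] The lower bound in \eqref{e:main} is Feynman's variational principle \cite{Fey} for Gaussian trial processes, and it is classical. The new assertion is the converse. To prove it, we multiply the law of the bridge by Gaussian weights for as long as this increases the Feynman--Kac integral by more than a small power of the supremum of the weight. When no such gain remains, all few-body marginals of the Feynman--Kac measure are nearly Gaussian. This extremal choice is modeled on the combinatorial argument that produces blockwise dense distributions in \cite{GLMWZ} and spread families in \cite{ALWZ}. Noisy linear observations of a measure are the basis of stochastic localization, which gives additive error bounds for mean-field approximations \cite{El,EM}. Here we need, and obtain, a multiplicative bound.

\item[(iv)] The theorem does not cover arbitrary potentials. Condition \eqref{e:B} excludes exponential growth and hard obstacles, and a strong attraction may make the upper bound in \eqref{e:main} infinite. Remark \ref{r:sharp} shows that a reverse H\"older condition cannot replace \eqref{e:B}, and that the constant must depend on $k$.
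\end{itemize}

For radial potentials the action can be computed.

\begin{example}\label{ex}\it
Let $g:[0,\infty)\to[0,\infty)$ be nondecreasing and positive on $(0,\infty)$, with $g(2r)\le c_0g(r)$. Suppose that $C_1g(|x|)\le V(x)\le C_2g(|x|)$ on $\R^n$. Put
\[
\varrho=\max\{|x|,|y|\},\qquad E_n=\inf_{\rho>0}\big(n^2\rho^{-2}+g(\rho)\big).
\]
Then for all $t>0$ and $x,y\in\R^n$,
\begin{equation}\label{e:rad}
\log\frac{q(t,x,y)}{p(t,x,y)}\simeq\min\big\{tg(\varrho),\,\varrho\sqrt{g(\varrho)}\big\}+t\min\big\{g(\sqrt{nt}),\,E_n\big\},
\end{equation}
with constants depending only on $c_0,C_1,C_2$, and not on $n$. In particular, for $V(x)=|x|^\alpha$ with $\alpha>0$,
\[
\log\frac{q(t,x,y)}{p(t,x,y)}\simeq\min\big\{t\varrho^\alpha,\,\varrho^{1+\alpha/2}\big\}+\min\big\{n^{\alpha/2}t^{1+\alpha/2},\,n^{2\alpha/(2+\alpha)}t\big\}.
\]
In the setting of \cite{CW1}, $g\ge1$ tends to infinity, $V\ge0$ is locally bounded, and $V$ is compared with $g$ only for $|x|>1$. Then there are positive constants, depending on $V$, $g$ and $n$, such that
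\begin{equation}\label{e:CW}
e^{-c_1\Phi}\le\frac{p(t,x,y)}{q(t,x,y)}\le c_2e^{-c_3\Phi},\qquad \Phi=t+\min\big\{tg(\varrho),\,\varrho\sqrt{g(\varrho)}\big\}.
\end{equation}
\end{example}

Thus \eqref{e:CW} is the main estimate of \cite{CW1} with no loss in the Gaussian factor.

Time-dependent potentials are useful even for stationary problems, because one can expand around a moving path. In the convex case this removes all loss in the classical action.

\begin{proposition}\label{p:convex}
Let $V$ be a finite sum as in {\bf Assumption (H)}, in which each $U_\alpha(s,\cdot)$ is a convex polynomial of degree at most $m$ with coefficients continuous in $s\in[0,t]$. Let $S$ be the minimum of $\int_0^t(\frac12|\dot\gamma|^2+V(s,\gamma))\,ds$ over paths from $x$ to $y$, and let $\gamma_*$ be the minimizer. Put
\[
\widetilde V(s,z)=V(s,\gamma_*(s)+z)-V(s,\gamma_*(s))-\<\nabla V(s,\gamma_*(s)),z\>,\qquad \mathcal Q=\cA_1(\widetilde V;t,0,0).
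\]
Then there is $c>0$, depending only on $kd$ and $m$, such that
\[
(2\pi t)^{-n/2}e^{-S-\mathcal Q}\le p(t,x,y)\le(2\pi t)^{-n/2}e^{-S-c\mathcal Q}.
\]
\end{proposition}

Our last application concerns the ground state energy of a time-independent potential,
\[
\lambda_1(V)=\inf\Big\{\int\Big(\frac12|\nabla\psi|^2+V\psi^2\Big)dx:\ \psi\in C_c^\infty(\R^n),\ \|\psi\|_2=1\Big\}.
\]
Fefferman and Phong estimated $\lambda_1$ for polynomial potentials by testing on cubes, with constants depending on $n$; see \cite{Fef}. Gaussian wave functions give an estimate that is uniform in the number of particles. Define
\[
\cE_\kappa(f)=\inf\Big\{\frac{\kappa d}8|R^{-1}|^2+\bar f(a,R)\Big\},
\]
where the infimum is over $a\in\R^{N\times d}$ and symmetric positive definite $N\times N$ matrices $R$.

\begin{proposition}\label{p:gs}
Suppose that {\bf Assumption (H)} holds with terms independent of time, and that all Gaussian averages $\bar W(a,R)$ are finite. Then, with $\eps$ and $c$ as in Theorem $\ref{thm}${\rm(i)},
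\[
\cE_c(V-\eps W)\le\lambda_1(V)\le\cE_1(V).
\]
If all $U_\alpha$ are nonnegative, then $\lambda_1(V)\simeq\cE_1(V)$ with constants depending only on $kd,K,\delta$.
\end{proposition}

Section \ref{s:pre} collects the preliminary lemmas. The lower and the upper bound in \eqref{e:main} are established in Sections \ref{s:low} and \ref{s:up}. Section \ref{s:proofs} contains the proofs of the results stated above and two counterexamples.

\section{Preliminaries}\label{s:pre}

Let $\ell(s)=x+s(y-x)/t$. If we replace $V(s,z)$ by $V(s,\ell(s)+z)$ and $\gamma$ by $\gamma-\ell$, then Assumption (H), the ratio $p/q$ and the actions are unchanged. \emph{In Sections $\ref{s:pre}$--$\ref{s:up}$ we therefore take $x=y=0$.}

Let $P$ be the law of the bridge on $\Omega=C([0,t];\R^{N\times d})$, let $X$ be the coordinate process, and put
\[
F=\int_0^tV(s,X_s)\,ds,\qquad\text{so that}\qquad p/q=\Ee_Pe^{-F}.
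\]
Under $P$ we have $dX_s=-(t-s)^{-1}X_s\,ds+dw_s$, with a standard Brownian motion $w$. The relative entropy is $H(G|P)=\Ee_G\log(dG/dP)$.

For bounded measurable $b:[0,t]\to\R^{N\times d}$ and $\Gamma:[0,t]\to\R^{N\times N}$, define $G_{b,\Gamma}$ by
\[
\frac{dG_{b,\Gamma}}{dP}=\exp\Big(\int_0^t\<b-\Gamma X_s,dw_s\>-\frac12\int_0^t|b-\Gamma X_s|^2ds\Big).
\]
Let $\gamma$ and $\Sigma$ be the solutions on $[0,t)$, with zero initial values, of the linear equations
\begin{equation}\label{e:ode}
\dot\gamma+\frac\gamma{t-s}=b-\Gamma\gamma,\qquad \dot\Sigma=I-\Gamma\Sigma-\Sigma\Gamma^T-\frac{2\Sigma}{t-s}.
\end{equation}
The matrix $\Sigma(s)$ is positive definite for $0<s<t$. Put $\Psi=\sigma^{-2}\Sigma$ and $\Theta=\Psi^{1/2}$. Since $(\sigma^2)'=1-2\sigma^2/(t-s)$, the second equation in \eqref{e:ode} can be written as
\begin{equation}\label{e:M}
\dot\Psi=-M\Psi-\Psi M^T,\qquad\text{where}\quad M=\Gamma+\frac{I-\Psi^{-1}}{2\sigma^2}.
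\end{equation}

\begin{lemma}\label{l:ent}
$G=G_{b,\Gamma}$ is a probability measure under which $X_s$ has the law of $\gamma(s)+\sigma(s)\Theta(s)\xi$, for $0<s<t$. If $(\gamma,\Theta)$ extends to a wave packet, then
\begin{equation}\label{e:ent}
H(G|P)=\int_0^t\Big(\frac12|\dot\gamma|^2+\frac d2\,\sigma^2|M\Theta|^2+\frac d{8\sigma^2}|\Theta-\Theta^{-1}|^2\Big)ds.
\end{equation}
\end{lemma}

\begin{proof}
Under $P$, $\sup_s|X_s|$ has Gaussian tails. Hence Novikov's condition holds on all sufficiently short intervals, and $G$ is a probability measure \cite[Section 3.5]{KS}. By Girsanov's theorem, under $G$ the process $X$ solves a linear equation with drift $b-\Gamma X_s-X_s/(t-s)$. Its columns are therefore independent Gaussian processes, its mean is $\gamma$, and each column has covariance $\Sigma$. This proves the first assertion.

If $(\gamma,\Theta)$ is a wave packet, then the second moments of $X_s$ under $G$ are bounded, and
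\[
H(G|P)=\frac12\,\Ee_G\int_0^t|b-\Gamma X_s|^2ds=\frac12\int_0^t\Big|\dot\gamma+\frac\gamma{t-s}\Big|^2ds+\frac d2\int_0^t\sigma^2|\Gamma\Theta|^2ds.
\]
We have $\Gamma\Theta=M\Theta-(\Theta-\Theta^{-1})/(2\sigma^2)$. By \eqref{e:M}, the derivative of $\tr\Psi-\log\det\Psi$ is $-2\tr(M(\Psi-I))=-2\<M\Theta,\Theta-\Theta^{-1}\>$. Thus
\begin{align*}
\Big|\dot\gamma+\frac\gamma{t-s}\Big|^2&=|\dot\gamma|^2+\frac d{ds}\frac{|\gamma|^2}{t-s},\\
\sigma^2|\Gamma\Theta|^2&=\sigma^2|M\Theta|^2+\frac{|\Theta-\Theta^{-1}|^2}{4\sigma^2}+\frac12\frac d{ds}\big(\tr\Psi-\log\det\Psi\big).
\end{align*}
Both derivatives integrate to zero, by the boundary conditions and the Lipschitz property of $\gamma$.
\end{proof}

We now explain in which sense marginals will be nearly Gaussian. On $\R^D$, let $\varphi_\tau$ be the centered Gaussian density with covariance $\tau I$, and put
\begin{equation}\label{e:m}
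m(\tau,z)=\frac{\sup\varphi_\tau}{\varphi_{1+\tau}(z)}=\Big(1+\frac1\tau\Big)^{D/2}e^{|z|^2/(2+2\tau)}.
\end{equation}
A probability measure $\mu$ on $\R^D$ is called \emph{$\eta$-spread} if it is absolutely continuous and
\begin{equation}\label{e:spread}
\mu*\varphi_\tau(z)\le\big(e\,m(\tau,z)\big)^\eta\,\varphi_{1+\tau}(z),\qquad z\in\R^D,\ 0<\tau\le1.
\end{equation}
The condition becomes stronger as $\eta$ decreases. The standard Gaussian measure satisfies it for all $\eta>0$.

\begin{lemma}\label{l:spread}
Let $D=kd$ and $\eps>0$. There is $\eta>0$, depending only on $\eps,D,K,\delta$, such that for every $u\in\sU(K,\delta)$ on $\R^{k\times d}$ and every $\eta$-spread $\mu$,
\[
\Big|\int u\,d\mu-\Ee u(\xi)\Big|\le\eps\,\Ee|u(\xi)|.
\]
\end{lemma}

\begin{proof}
In this proof constants depend only on $D,K,\delta$, and also on $\tau$ where indicated. By \eqref{e:B}, moving a unit ball by at most $1$ increases the integral of $|u|$ over it at most by the factor $1+K$. So either $u=0$ a.e., or we may normalize $\int_{B(0,1)}|u|=1$. In the latter case $\Ee|u(\xi)|\ge c$ and
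\begin{equation}\label{e:grow}
\int_{B(z,1)}|u|\le(1+K)^{|z|+1},\qquad z\in\R^D.
\end{equation}
Let $\omega(z)=e^{-|z|^2/8}$, and cover $\R^D$ by unit balls centered on a lattice. Using \eqref{e:B} and \eqref{e:grow} for $|h|\le1$, and \eqref{e:grow} alone for $|h|>1$, we get
\[
\int|u(z+h)-u(z)|\,\omega(z)\,dz\le C|h|^\delta(1+K)^{|h|},\qquad h\in\R^D.
\]
Put $u_\tau=u*\varphi_\tau$. Averaging the last inequality against $\varphi_\tau(h)\,dh$ gives
\begin{equation}\label{e:approx}
\int|u-u_\tau|\,\omega\,dz\le C\tau^{\delta/2},\qquad 0<\tau\le1.
\end{equation}

Assume that $\eta\le\delta/(2D)$, so that also $\eta\le1/2$. Then \eqref{e:spread} implies $\mu*\varphi_\tau\le C\tau^{-\delta/4}\omega$. Since $u_\tau-u_{2\tau}=(u-u_\tau)*\varphi_\tau$, we deduce from \eqref{e:approx} that
\[
\int|u_\tau-u_{2\tau}|\,d\mu\le\int|u-u_\tau|\,(\mu*\varphi_\tau)\,dz\le C\tau^{\delta/4}.
\]
We sum this over $\tau,\tau/2,\tau/4,\dots$. As $\tau\to0$, $u_\tau\to u$ Lebesgue a.e., and hence $\mu$-a.e. Therefore
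\begin{equation}\label{e:fine}
\int|u-u_{2\tau}|\,d\mu\le C\tau^{\delta/4},\qquad 0<\tau\le1.
\end{equation}
The same bound holds for the standard Gaussian measure.

It remains to compare the integrals of $u_{2\tau}$. Their difference is $\int u_\tau f\,dz$, where $f=\mu*\varphi_\tau-\varphi_{1+\tau}$. Since $\int f\,dz=0$, \eqref{e:spread} yields
\[
\int|f|\,dz=2\int f_+\,dz\le2\Big(e^\eta(1+1/\tau)^{\eta D/2}(1-\eta)^{-D/2}-1\Big),
\]
which tends to zero as $\eta\to0$ for fixed $\tau$. Moreover $|f|\le C_\tau\omega$, and $|u_\tau(z)|\le C_\tau(1+K)^{|z|}$ by \eqref{e:grow}. By the Cauchy--Schwarz inequality, $|\int u_\tau f\,dz|\le C_\tau(\int|f|\,dz)^{1/2}$. In view of \eqref{e:fine}, it suffices to choose first $\tau$ and then $\eta$ small enough.
\end{proof}

\begin{lemma}\label{l:ex}
\begin{itemize}
\item[(i)] Let $\Pi$ be a vector-valued polynomial of degree at most $m$ on $\R^{k\times d}$, and let $g\ge0$ be nondecreasing with $g(2r)\le c_0g(r)$. Then $g(|\Pi|)\in\sU(K,1)$ with $K=K(kd,m,c_0)$. If $\Pi$ is real-valued, then $\Pi\in\sU(K,1)$ with $K=K(kd,m)$.
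\item[(ii)] Let $k=1$ and $0<\beta<d$. If $g>0$ is nonincreasing and $r^\beta g(r)$ is nondecreasing on $(0,\infty)$, then $g(|\cdot|)\in\sU(K,\delta)$, with $K$ and $\delta$ depending only on $d$ and $\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Affine substitutions preserve the form of the function, so it is enough to check \eqref{e:B} for $u=g(|\Pi|)$ and $u=\Pi$. Apply the equivalence of norms on polynomials of degree at most $2m$ to $|\Pi|^2$. It shows that $|\Pi|\ge c\sup_{B(0,2)}|\Pi|$ on some ball of radius $c$ in $B(0,1)$. Hence $\sup_{B(0,2)}|u|\le C\int_{B(0,1)}|u|$. Every line splits into at most $2m+1$ intervals on which $u$ is monotone. So the variation of $u$ on a segment in $B(0,2)$ is at most $C\sup_{B(0,2)}|u|$. Integration along the lines parallel to $h$ gives \eqref{e:B} with $\delta=1$.

(ii) The hypotheses are invariant under dilations, so we may take $u(z)=g(|z-z_0|)$. Let $\delta=\min\{1,(d-\beta)/2\}$ and $\rho=2+|z_0|$. Then $\int_{B(0,1)}u\ge cg(\rho)$. For $|z|<1$ and $|h|\le1$, put $r=\min\{|z-z_0|,|z+h-z_0|\}\le\rho$. We have
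\[
|u(z+h)-u(z)|\le g(r)\big(1-(1+|h|/r)^{-\beta}\big)\le Cg(r)(|h|/r)^\delta\le C|h|^\delta g(\rho)\rho^\beta r^{-\beta-\delta}.
\]
Since $\beta+\delta<d$, the integral $\int_{B(0,2)}\rho^\beta|z-z_0|^{-\beta-\delta}dz$ is bounded uniformly in $z_0$. This gives \eqref{e:B}.
\end{proof}

\section{Lower bound}\label{s:low}

The lower bound needs no structure of the potential.

\begin{proposition}\label{p:low}
If $\Ee_P\int_0^t|V(s,X_s)|\,ds<\infty$, then $\Ee_Pe^{-F}\ge e^{-\cA_1(V)}$.
\end{proposition}

\begin{proof}
Let $(\gamma,\Theta)$ be a wave packet admissible in the definition of $\cA_1(V)$, and put
\[
\Gamma=-\dot\Theta\Theta^{-1}-\frac{I-\Theta^{-2}}{2\sigma^2},\qquad b=\dot\gamma+\frac\gamma{t-s}+\Gamma\gamma.
\]
These functions are bounded, because $\gamma$ and $\Theta-I$ are Lipschitz and vanish at both ends. The matrix $\Psi=\Theta^2$ satisfies \eqref{e:M} with $M=-\dot\Theta\Theta^{-1}$. So $\gamma$ and $\sigma^2\Theta^2$ are the solutions of \eqref{e:ode}. By Lemma \ref{l:ent}, the measure $G=G_{b,\Gamma}$ satisfies
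\[
H(G|P)=\cK(\gamma,\Theta),\qquad \Ee_GF=\int_0^t\bar V(s,\gamma,\sigma\Theta)\,ds.
\]
Jensen's inequality gives $\Ee_Pe^{-F}=\Ee_G[e^{-F}dP/dG]\ge\exp(-\Ee_GF-H(G|P))$. Now optimize over the wave packet.
\end{proof}

\section{Upper bound}\label{s:up}

\subsection{Pinned bridges}
A \emph{pinned bridge} is a probability measure $G$ on $\Omega$ with
\begin{equation}\label{e:pin}
\frac{dG}{dP}=\frac1Z\prod_{j=1}^J\exp\Big(-\frac12|T_jX_{s_j}-z_j|^2\Big).
\end{equation}
Here $J\ge0$, $0<s_j<t$, each $T_j$ is a matrix with $N$ columns, $z_j$ is a matrix of the size of $T_jX_{s_j}$, and $Z$ is the normalizing constant. We denote by $\|G\|\in[1,\infty)$ the supremum of the density \eqref{e:pin}. The measure $P$ is itself a pinned bridge, with $\|P\|=1$.

\begin{lemma}\label{l:pin}
For every pinned bridge $G$ there is a wave packet $(\gamma,\Theta)$ such that $X_s$ has under $G$ the law of $\gamma(s)+\sigma(s)\Theta(s)\xi$ for $0<s<t$, and
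\[
\cK(\gamma,\Theta)\le2\log\|G\|.
\]
\end{lemma}

\begin{proof}
We may assume that $J\ge1$. Put $s_*=\max_js_j$. Let $h(s,z)$ be the conditional expectation under $P$, given $X_s=z$, of the product of the factors in \eqref{e:pin} with $s_j>s$. This is a Gaussian integral. It factorizes over the columns, with the same quadratic part for each column. Hence
\[
\log h(s,z)=-\tfrac12\<z,\Gamma(s)z\>+\<b(s),z\>+c(s)
\]
with a \emph{symmetric} $N\times N$ matrix $\Gamma(s)$. The coefficients are bounded, are smooth away from the times $s_j$, and vanish for $s\ge s_*$. The density process of $G$ is the continuous martingale
\[
Z^{-1}h(s,X_s)\prod_{s_j\le s}\exp\big(-\tfrac12|T_jX_{s_j}-z_j|^2\big).
\]
It\^o's formula therefore shows that $G=G_{b,\Gamma}$.

Let $\gamma$, $\Psi$ and $\Theta$ be given by \eqref{e:ode}. We check that $(\gamma,\Theta)$ is a wave packet. The function $\gamma$ is Lipschitz on $[0,s_*]$, and it is a constant multiple of $t-s$ on $[s_*,t)$. Near $s=0$ we have $\Sigma(s)=sI+O(s^2)$, so $\Psi=I+O(s)$. On $[s_*,t)$, \eqref{e:M} reads $\sigma^2\dot\Psi=I-\Psi$, so $\Psi-I$ is a constant multiple of $(t-s)/s$. Thus $\Psi$ extends to a continuous path of positive definite matrices equal to $I$ at both ends, and $(I-\Psi)/\sigma^2$ is bounded. By \eqref{e:M}, $\Psi$ is Lipschitz, and hence so is $\Theta$.

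Since $\Gamma$ is symmetric, so is $M$. Fix $s$, and work in an orthonormal basis in which $\Theta(s)$ is diagonal with entries $\theta_i$. Equation \eqref{e:M} becomes $\dot\Theta_{ij}(\theta_i+\theta_j)=-M_{ij}(\theta_i^2+\theta_j^2)$. Consequently
\[
|\dot\Theta|^2\le\sum_{i,j}M_{ij}^2(\theta_i^2+\theta_j^2)=2|M\Theta|^2.
\]
By \eqref{e:ent}, $\cK(\gamma,\Theta)\le2H(G|P)\le2\log\|G\|$.
\end{proof}

Let $G$ and $(\gamma,\Theta)$ be as in Lemma \ref{l:pin}. For $0<s<t$ and a matrix $L$ with $N$ columns and linearly independent rows, define
\begin{equation}\label{e:zeta}
\zeta_{s,L}=A^{-1}L(X_s-\gamma(s)),\qquad A=\sigma(s)\big(L\Theta(s)^2L^T\big)^{1/2}.
\end{equation}
Under $G$, this is a standard Gaussian matrix.

\subsection{An extremal pinned bridge}
The next proposition is the key step. A single pinned bridge works for all times and all choices of $L$ at once.

\begin{proposition}\label{p:key}
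Let $\eta>0$, and let $f:\Omega\to\R$ be measurable and bounded below. There is a pinned bridge $G$ such that the probability measure $dQ=e^{-f}dG/\Ee_Ge^{-f}$ has the following properties.
\begin{itemize}
\item[(i)] $-\log\Ee_Pe^{-f}\ge\eta\log\|G\|+\Ee_Qf$.
\item[(ii)] For all $s$ and $L$, the law of $\zeta_{s,L}$ under $Q$ is $\eta$-spread.
\end{itemize}
\end{proposition}

\begin{proof}
For a pinned bridge $G$ put
\[
\mathcal J(G)=\|G\|^{-\eta}\,\Ee_Ge^{-f}.
\]
Then $0<\mathcal J(G)\le e^{-\inf f}$. We can therefore choose $G$ with
\begin{equation}\label{e:choice}
\mathcal J(G)\ge\mathcal J(P)\qquad\text{and}\qquad\mathcal J(G)\ge e^{-\eta}\sup\mathcal J.
\end{equation}
The first inequality says that $-\log\Ee_Pe^{-f}\ge\eta\log\|G\|-\log\Ee_Ge^{-f}$. Since $-\log\Ee_Ge^{-f}=H(Q|G)+\Ee_Qf\ge\Ee_Qf$, we obtain (i).

Let $\mu$ be the law of $\zeta=\zeta_{s,L}$ under $Q$. It is absolutely continuous because $Q\ll G$. Given $\tau\in(0,1]$ and $z$, define
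\[
dG'=\frac{\varphi_\tau(z-\zeta)}{\varphi_{1+\tau}(z)}\,dG.
\]
As $\zeta$ is standard Gaussian under $G$, this is a probability measure. The new factor has the form of those in \eqref{e:pin}, so $G'$ is a pinned bridge. By \eqref{e:m}, $\|G'\|\le m(\tau,z)\|G\|$. The second inequality in \eqref{e:choice} now gives
\[
\frac{\mu*\varphi_\tau(z)}{\varphi_{1+\tau}(z)}=\frac{\Ee_{G'}e^{-f}}{\Ee_Ge^{-f}}=\frac{\mathcal J(G')}{\mathcal J(G)}\Big(\frac{\|G'\|}{\|G\|}\Big)^\eta\le\big(e\,m(\tau,z)\big)^\eta.
\]
This is \eqref{e:spread}.
\end{proof}

\begin{proposition}\label{p:up}
Under the assumptions of Theorem $\ref{thm}$, for every $\eps\in(0,1)$ there is $\eta=\eta(\eps,kd,K,\delta)>0$ such that $-\log\Ee_Pe^{-F}\ge\cA_{\eta/2}(V-\eps W)$.
\end{proposition}

\begin{proof}
Choose $\eta$ so that Lemma \ref{l:spread} holds in all dimensions up to $kd$. The functional $F$ is finite $P$-a.s. Fix $\lambda>0$, and apply Proposition \ref{p:key} to $f=\max\{F,-\lambda\}$. Let $(\gamma,\Theta)$ be the wave packet of the resulting pinned bridge $G$. Both $G$ and $Q$ have bounded densities with respect to $P$. So $\int_0^tW(s,X_s)\,ds$ is integrable under both measures, and Fubini's theorem applies below.

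Fix $s\in(0,t)$ and $\alpha$, and let $A$ and $\zeta$ be given by \eqref{e:zeta} with $L=L_\alpha$. Then
\[
U_\alpha(s,L_\alpha X_s)=u(\zeta),\qquad\text{where}\quad u(z)=U_\alpha(s,L_\alpha\gamma(s)+Az),
\]
and $u\in\sU(K,\delta)$. By Proposition \ref{p:key}(ii) and Lemma \ref{l:spread},
\[
\Ee_QU_\alpha(s,L_\alpha X_s)\ge\Ee_GU_\alpha(s,L_\alpha X_s)-\eps\,\Ee_G|U_\alpha(s,L_\alpha X_s)|.
\]
Integrating with respect to $\nu(d\alpha)\,ds$, we find that
\[
\Ee_Qf\ge\Ee_QF\ge\int_0^t(\bar V-\eps\bar W)(s,\gamma,\sigma\Theta)\,ds.
\]
Together with Proposition \ref{p:key}(i) and Lemma \ref{l:pin}, this yields
\[
-\log\Ee_Pe^{-f}\ge\frac\eta2\,\cK(\gamma,\Theta)+\int_0^t(\bar V-\eps\bar W)(s,\gamma,\sigma\Theta)\,ds\ge\cA_{\eta/2}(V-\eps W).
\]
The right-hand side does not depend on $\lambda$. Let $\lambda\to\infty$ and use monotone convergence.
\end{proof}

\section{Proofs}\label{s:proofs}

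\begin{proof}[Proof of Theorem $\ref{thm}$]
Part (i) is the combination of Propositions \ref{p:low} and \ref{p:up}. In part (ii) we have $W=V\ge0$. Take $\eps=1/2$ and note that $\cA_c(V/2)\ge\min\{c,1/2\}\cA_1(V)$.
\end{proof}

\begin{proof}[Proof of Example $\ref{ex}$]
Until Step 4, all constants depend only on $c_0,C_1,C_2$. Denote the two summands on the right of \eqref{e:rad} by $m_1$ and $m_2$.

{\bf Step 1: reduction to two action problems.}
If $Y$ is a Gaussian vector, not necessarily centered, and $\rho^2=\Ee|Y|^2$, then
\begin{equation}\label{e:gm}
\Ee g(|Y|)\simeq g(\rho).
\end{equation}
Indeed, $\Ee|Y|^r\le C_r\rho^r$ for all $r>0$, with $C_r$ independent of the dimension. The upper bound follows from this and the doubling property. The lower bound follows from the Paley--Zygmund inequality and the doubling property.

Take $d=1$, $N=n$ and $k=1$. Let $\nu$ be the standard Gaussian measure on nonzero row vectors $L$, and put $V_0(x)=\int g(|Lx|)\,\nu(dL)$. By Lemma \ref{l:ex}(i), $V_0$ satisfies Assumption (H) with constants independent of $n$. By \eqref{e:gm}, $V_0(x)\simeq g(|x|)\simeq V(x)$ and $\bar V_0(a,R)\simeq g(|a|)+g(|R|)$. We apply \eqref{e:pos} to constant multiples of $V_0$ and use the monotonicity of $p$ in $V$. This gives $\log(q/p)\simeq I_1+I_2$, where
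\[
I_1=\inf_\gamma\int_0^t\big(|\dot\gamma-\dot\ell|^2+g(|\gamma|)\big)ds,\qquad
I_2=\inf_\Theta\int_0^t\Big(\sigma^2|\dot\Theta|^2+\frac{|\Theta-\Theta^{-1}|^2}{\sigma^2}+g(\sigma|\Theta|)\Big)ds.
\]

{\bf Step 2: the center.}
We claim that $cm_1\le I_1\le4m_1+m_2$. Note that $tg(0)\le m_2$. This settles the case $\varrho=0$, so let $\varrho>0$ and put $\tau_0=\varrho/\sqrt{g(\varrho)}$.

The path $\gamma=\ell$ gives $I_1\le tg(\varrho)$, which is at most $2m_1$ if $t\le2\tau_0$. If $t>2\tau_0$, move linearly from $x$ to $0$ in time $\tau_0$, wait there, and move to $y$ during the last $\tau_0$ units of time. Since $\int|\dot\gamma-\dot\ell|^2\le\int|\dot\gamma|^2$, the cost is at most $4m_1+tg(0)$.

For the lower bound we may assume, by time reversal, that $|x|=\varrho$. Let $\tau=\min\{t/8,\tau_0\}$, so that $|\ell|\ge3\varrho/4$ on $[0,\tau]$. If $|\gamma-\ell|\le\varrho/4$ on $[0,\tau]$, the potential term is at least $\tau g(\varrho/2)$. Otherwise the kinetic term is at least $\varrho^2/(16\tau)\ge\tau g(\varrho)/16$. As $\tau g(\varrho)\ge m_1/8$, the claim follows.

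{\bf Step 3: the width.}
We claim that $I_2\simeq m_2$. The choice $\Theta=I$ gives $I_2\le tg(\sqrt{nt})$. Given $\rho>0$, put $r=\rho/\sqrt n$ and $\Theta=\theta I$ with $\theta=(1+\sigma^2/r^2)^{-1/2}$. Since $|(\sigma^2)'|\le1$, we have
\[
\sigma\theta\le r,\qquad \sigma|\dot\theta|\le\frac1{2r},\qquad \frac{\theta^{-1}-\theta}\sigma\le\frac1r.
\]
Hence $I_2\le t(2n^2\rho^{-2}+g(\rho))$, and so $I_2\le2m_2$.

Conversely, let $t/4\le s\le3t/4$, so that $\sigma^2\ge3t/16$. If $|\Theta(s)|\ge\sqrt n/2$, then $g(\sigma|\Theta|)\ge cg(\sqrt{nt})$. Otherwise the inequality $|\Theta||\Theta^{-1}|\ge n$ gives $|\Theta-\Theta^{-1}|\ge3n/(4|\Theta|)$, and the integrand is at least $9E_n/16$. Thus $I_2\ge cm_2$. This proves \eqref{e:rad}. For $g(r)=r^\alpha$ one has $E_n\simeq n^{2\alpha/(2+\alpha)}$.

{\bf Step 4: the estimate \eqref{e:CW}.}
Here $V\le Cg(|\cdot|)$ everywhere, so \eqref{e:rad} gives the lower bound on $p$. For $0<\lambda\le\min\{1,C_1\}$ we have $V\ge\lambda g(|\cdot|)-\lambda g(1)$. Applying \eqref{e:rad} to the profile $\lambda g$, we obtain, with $c=c(c_0)$,
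\[
\log\frac qp\ge c\lambda m_1+\lambda t\Big(c\min\big\{g(\sqrt{nt}),E_{n,\lambda}\big\}-g(1)\Big),\qquad E_{n,\lambda}=\inf_{\rho>0}\Big(\frac{n^2}{\lambda\rho^2}+g(\rho)\Big).
\]
Since $g$ tends to infinity, $E_{n,\lambda}\to\infty$ as $\lambda\to0$. So we can fix $\lambda$ and $t_0$ such that the coefficient of $\lambda t$ is at least $1$ for $t\ge t_0$. It follows that $\log(q/p)\ge c\lambda m_1+\lambda t-C$ for all $t>0$.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{p:convex}$]
By convexity, $V(s,z)\ge-C(1+|z|)$. The classical action is thus strictly convex and coercive on $H^1$ paths from $x$ to $y$. Its minimizer is of class $C^2$ and satisfies $\ddot\gamma_*=\nabla V(s,\gamma_*)$. Let $h=\gamma_*-\ell$, and let $X$ be the bridge from $0$ to $0$. By the Cameron--Martin formula,
\[
\frac pq=\Ee_P\exp\Big(-\int_0^tV(s,\gamma_*+X_s)\,ds-\int_0^t\<\dot h,dX_s\>-\frac12\int_0^t|\dot h|^2ds\Big).
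\]
Integration by parts gives $-\int\<\dot h,dX_s\>=\int\<\nabla V(s,\gamma_*),X_s\>\,ds$. Also $\int|\dot h|^2=\int|\dot\gamma_*|^2-|x-y|^2/t$. Therefore
\[
p(t,x,y)=(2\pi t)^{-n/2}e^{-S}\,\Ee_P\exp\Big(-\int_0^t\widetilde V(s,X_s)\,ds\Big).
\]
The potential $\widetilde V$ is the sum of the first order Taylor remainders of the $U_\alpha$. These are nonnegative polynomials of degree at most $m$ in $L_\alpha z$. The assertion follows from Lemma \ref{l:ex}(i) and \eqref{e:pos}.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{p:gs}$]
If $\psi^2$ is the density of $a+R\xi$, then $\frac12\int|\nabla\psi|^2=\frac d8|R^{-1}|^2$. Cutting off $\psi$ gives $\lambda_1(V)\le\cE_1(V)$.

Assume that $E=\cE_c(V-\eps W)>-\infty$. For $t>2$ let $p_t$ be the kernel \eqref{e:FK} of the potential $V(z)\I_{[1,t-1]}(s)$, evaluated at $x=y=0$. Theorem \ref{thm} applies to this potential. With $R=\sigma\Theta$ we have $\sigma^{-2}|\Theta-\Theta^{-1}|^2\ge|R^{-1}|^2-2N\sigma^{-2}$, and $\int_1^{t-1}\sigma^{-2}ds=2\log(t-1)$. So \eqref{e:main} gives
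\[
p_t\le t^{cn/2}e^{-(t-2)E}.
\]
For $\lambda>0$ let $V_\lambda=\max\{V,-\lambda\}$, and let $H_\lambda=-\frac12\Delta+V_\lambda$ be defined as a form sum. Put $\phi=q(1,0,\cdot)$. By the Feynman--Kac formula \cite[Section 6]{Sim} and the Markov property, $\<\phi,e^{-(t-2)H_\lambda}\phi\>_{L^2}\le p_t$.

Let $\psi\in C_c^\infty(\R^n)$ with $\|\psi\|_2=1$. Then $|\psi|\le C_\psi\phi$. Jensen's inequality for the spectral measure and the positivity of the semigroup yield
\[
\exp\Big(-(t-2)\int\Big(\frac12|\nabla\psi|^2+V_\lambda\psi^2\Big)dx\Big)\le\<\psi,e^{-(t-2)H_\lambda}\psi\>_{L^2}\le C_\psi^2\,t^{cn/2}e^{-(t-2)E}.
\]
Letting $t\to\infty$ and then $\lambda\to\infty$, we obtain $\lambda_1(V)\ge E$. The last assertion follows by taking $\eps=1/2$.
\end{proof}

\begin{remark}\label{r:sharp}
(i) \emph{A reverse H\"older condition cannot replace \eqref{e:B}.} The function $\sin^2z$ is doubling, and its supremum on any interval is bounded by a constant times its average there. Let $N=d=1$, $x=y=0$, $t\ge4$ and $\lambda\ge1$, and put
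\[
V(s,z)=\lambda^2\,\I_{[t/2,\,t/2+1/\lambda]}(s)\sin^2z.
\]
With probability at least $c\lambda^{-1/2}$, the point $X_{t/2}$ lies in $[-t,t]$ and within $\lambda^{-1/2}$ of $\pi\mathbb Z$. On this event $\Ee_P[F\,|\,X_{t/2}]\le C$. By Jensen's inequality, $\log(q/p)\le\frac12\log\lambda+C$, uniformly in $t$.

On the other hand, $\Ee\sin^2(a+r\xi)\ge1/3$ for $r\ge1$. So a wave packet either has potential cost at least $\lambda/3$, or satisfies $\Theta(s)<1/\sigma(s)$ at some time $s\in[t/2,3t/4]$. In the second case
\[
\cK\ge\frac12\int_0^t|\dot\Theta|\,|\Theta-\Theta^{-1}|\ge\log\sigma(s)-\frac12\ge\frac12\log t-C.
\]
Thus $\liminf_{t\to\infty}\cA_1(V)\ge\lambda/3$, and \eqref{e:pos} fails for every fixed $c$ when $\lambda$ and $t$ are large.

(ii) \emph{The constant must depend on $k$.} Let $d=1$, $N=k=n$ and $V(x)=n^4(|x|^2-1)^2$, a nonnegative polynomial of degree four. A radial test function of the form $\chi(n(|x|-1))$, with $\chi\in C_c^\infty(-\frac12,\frac12)$, shows that $\lambda_1(V)\le Cn^2$. However, the variance of $|a+R\xi|^2$ is at least $2\tr R^4$, so
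\[
\cE_1(V)\ge\inf_R\Big(\frac18\tr R^{-2}+2n^4\tr R^4\Big)\ge cn^{7/3}.
\]
Hence the constants in Proposition \ref{p:gs}, and therefore those in Theorem \ref{thm}, cannot depend on the degree alone.
\end{remark}

\end{document}
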